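\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\BK}{\mathsf{K}}
\newcommand{\TB}{T_{\rm BKT}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact finite-size rounding of the superfluid jump\\ in the two-dimensional BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the superfluid jump of a two-dimensional Fermi gas is rounded on a long cylinder of circumference $L$. The Kosterlitz equations are uncontrolled where the superfluid density drops. We replace them with exact equations for the F model, a solvable member of the same universality class. We prove that its stiffness converges, together with its temperature derivative, to a strictly decreasing profile with explicit two-sided bounds. Assuming universality, this gives the finite-size critical temperatures of the gas through order $1/\ln^3L$. We also obtain the leading logarithmic correction to the profile in closed form.
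\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional Fermi gas becomes superfluid through a Berezinskii-Kosterlitz-Thouless (BKT) transition all along the BCS-BEC crossover. In an infinite system the superfluid density $n_s$ jumps by a universal amount at the temperature $\TB$ \cite{NK}. In a system of size $L$ the jump becomes a smooth drop.

Lanaro, Bighin, Dell'Anna and Salasnich \cite{Lanaro} described this drop by stopping the Kosterlitz flow \cite{Kosterlitz} at the scale $L$, and extracted two critical temperatures from its inflection point. The same flow is known to give a shift of order $1/\ln^2L$ \cite{BH}, and its finite-size predictions have been refined to higher orders \cite{WM,Has,PV}. These are expansions in the vortex fugacity, valid when $L$ is much smaller than the correlation length $\xi$. The drop occurs at $L\sim\xi$, where it has mainly been studied numerically \cite{Schultka,Akiyama}.

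The closest nonperturbative work is that of Stafford and Millis \cite{SM}. From numerical solutions of the Bethe equations they found that the charge stiffness of a Hubbard ring collapses onto a function of $L/\xi$, and they identified its two limits. By universality it should be the profile $\Phi$ studied below. Rutkevich \cite{Rut} computed the analogous scaling function for the untwisted energy of the XXZ chain. Balog and co-workers \cite{Balog,BKKW} showed that corrections of order $1/\ln^2\xi$ are universal, and evaluated them numerically for the mass gap of the XY model.

In this work we treat the drop without expanding in the fugacity. We derive exact equations for the stiffness of the F model at every size and every temperature on the normal side. We prove the existence of the scaling limit, the convergence of the slope, strict monotonicity and two-sided bounds. These results give asymptotic laws for both critical temperatures of Ref.~\cite{Lanaro}. They are proved for the F model, and they apply to the gas under the universality assumption stated in the next section.

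\section{Theoretical framework}

We place the gas on a cylinder of circumference $L$ and length $W\to\infty$. A small twist $\theta$ of the pair phase around the cylinder costs a free energy $J\theta^2W/2L$, with $J=\hbar^2n_s/4m$. Setting $K=J/k_BT$ and $k_BT_F=\pi\hbar^2n/m$, we have
\begin{equation}
\frac{n_s}{n}=4\pi K\,\frac{T}{T_F},\qquad K=\frac{L}{W}\langle w^2\rangle ,
\end{equation}
where $w$ is the winding number of the pairs \cite{PC}. The universal jump corresponds to $K=2/\pi$.

In terms of $X=2/\pi K$ and the fugacity $y$, the flow used in Ref.~\cite{Lanaro} conserves $C=2\pi^2y^2-(X-1-\ln X)$ and reduces to
\begin{equation}
\frac{dX}{dl}=4\,(X-1-\ln X+C),
\label{KT}
\end{equation}
where $l$ is the logarithm of the length scale. The critical trajectory has $C=0$. The drop takes place when $X-1$ is of order one, and then $2\pi^2y^2$ is of order one too, however large $L$ is. Beyond the drop Eq.~(\ref{KT}) predicts $n_s\propto L^{-4}$.

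To avoid this truncation we use the F model \cite{Baxter}. It is the six-vertex model with four weights equal to $\sinh(\lambda/2)$ and two equal to $\sinh\lambda$. It describes a surface of integer heights \cite{vB}, as does the dual of the XY model. Its BKT point is $\lambda=0$, and $\lambda>0$ corresponds to the normal fluid. We take an even circumference $N$, with heights that are single valued around the cylinder. The dual of $w$ is the height difference between the two ends, and we define $K_F(N,\lambda)=\lim_{W\to\infty}(N/W)\langle w^2\rangle$. We also set
\begin{equation}
P=\frac{\pi^2}{\lambda},\qquad \xi_F=\frac12\sinh\frac P2,\qquad r=\frac{N}{\xi_F}.
\end{equation}
For small $\lambda$, $\xi_F$ is the correlation length.

Our physical assumption is the form of universality on which the matching method of Hasenbusch, Marcu and Pinn rests \cite{HMP,HP}. Near the transition,
\begin{equation}
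K(L,T)=K_F(L/a,\lambda)
\label{U}
\end{equation}
up to inverse powers of $L$. Here the length $a$ and $\lambda^2$ are smooth functions of $T$, and $\lambda^2$ vanishes linearly at $\TB$. With $t=T/\TB-1$, the length $\xi=a\xi_F$ then obeys
\begin{equation}
\ln(\xi/\xi_0)=b/\sqrt t+O(\sqrt t),\qquad \xi_0=a(\TB)/4 .
\label{xi}
\end{equation}
The binding energy $\epsilon_B$, which tunes the crossover, enters our asymptotic formulas only through $\TB$, $b$ and $\xi_0$.

\section{Beyond the Kosterlitz equations}

For a sequence of functions $x_j(u)$, with $j\ge0$ and $x_{-1}=0$, let
\begin{equation}
(Sx)_j=s*(x_{j-1}+x_{j+1}),\qquad s(u)=\frac{1}{2\pi\cosh u},
\end{equation}
where $*$ is convolution on the real line. Note that $\int s=1/2$. Given a driving term $d(u)\ge0$, consider the equations
\begin{align}
e^{g_j}&=1+\exp\big[(Sg)_j-\delta_{j0}\,d\big], \label{g}\\
\zeta_j&=f_j\,(S\zeta)_j,\qquad f_j=1-e^{-g_j}. \label{z}
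\end{align}
Each function is required to be bounded, with $g_j=o(j)$ and $\zeta_j=\frac23j^2+o(j^2)$ uniformly in $u$. The solution exists and is unique (Appendix B).

Let $z_k=|u-(k+\frac12)P|$ and choose
\begin{equation}
d=N\sum_{k\in\mathbb Z}\ln\coth\frac{z_k}{2},\qquad
\varpi=N\sum_{k\in\mathbb Z}\sech z_k .
\label{d}
\end{equation}
We prove in Appendix A that, for every even $N$ and every $\lambda>0$,
\begin{equation}
\frac\pi2K_F=\frac14\int_{-P/2}^{P/2}\varpi(u)\,\zeta_0(u)\,du .
\label{KF}
\end{equation}
This formula contains all orders in $1/\ln N$. Equation~(\ref{g}) has the familiar form of the thermodynamic Bethe ansatz, and the route to it through fusion relations is due to Kl\"umper and Pearce \cite{KP}. The absence of zeros that this route requires is proved in Appendix A.

For a constant driving term with $e^{-d}=q\in[0,1]$, substitution shows that the solution is
\begin{equation}
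g^{(q)}_j=2\ln k,\qquad
\zeta^{(q)}_j=\frac23\Big[k^2-1+\frac{q(1-q^2)}{k}\Big],
\label{const}
\end{equation}
where $k=j+1+q$. Both $g$ and $\zeta$ decrease when $d$ increases. Hence, whenever $e^{-d}\le q$, they lie between the solutions with labels $0$ and $q$. Iterating Eqs.~(\ref{g}) and (\ref{z}) from these two starting points gives lower and upper bounds that converge to the solution. Already the first step gives
\begin{equation}
\frac{2}{e^{d}+2}\le\zeta_0\le\frac{2(1+q)^2}{e^{d}+2+q}.
\label{bound}
\end{equation}
For the choice (\ref{d}) we may take $q=e^{-r}$.

\section{Berezinskii-Kosterlitz-Thouless phase transition}

Let $\zeta$ now be the solution with $d=r\cosh u$, for which Eq.~(\ref{g}) is the thermodynamic Bethe ansatz of the SU(2) Gross-Neveu model \cite{vT}. Define
\begin{equation}
\Phi(r)=\frac r4\int_{-\infty}^{\infty}\cosh u\;\zeta_0(u)\,du,\quad
\sigma(r)=-r\Phi'(r).
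\end{equation}
The following statements are proved in Appendix C.

(i) $\Phi$ is continuously differentiable. As $N\to\infty$, uniformly for $r$ in compact subsets of $(0,\infty)$,
\begin{equation}
\frac\pi2K_F\to\Phi(r),\qquad
-\frac\pi2\,r\frac{\partial K_F}{\partial r}\Big|_N\to\sigma(r).
\label{conv}
\end{equation}

(ii) $\Phi$ decreases strictly from $\Phi(0^+)=1$, the Nelson-Kosterlitz value, to zero. The slope $\sigma$ is positive and tends to zero for both $r\to0$ and $r\to\infty$. It therefore attains a maximum $\sigma_*$.

(iii) For all $r>0$, with $q=e^{-r}$,
\begin{gather}
B_2(r)\le\Phi(r)\le(1+q)^2B_{2+q}(r),\label{B}\\
B_c(r)=r\int_0^\infty\frac{\cosh u\,du}{e^{r\cosh u}+c}.\nonumber
\end{gather}
For $r\ge1$ we also have
\begin{equation}
\sigma(r)\ge r^2\int_0^\infty\frac{e^{r\cosh u}\,du}{(e^{r\cosh u}+2)^2}.
\label{sig}
\end{equation}

Let $\BK_0$ and $\BK_1$ denote the modified Bessel functions. Equation~(\ref{B}) gives $\Phi=r\BK_1(r)[1+O(e^{-r})]$ at large $r$, in agreement with the asymptotics of Ref.~\cite{SM}. The tail is thus exponential, and the law $L^{-4}$ is an artifact of Eq.~(\ref{KT}).

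The bounds also locate the drop. The partial sums of $r\sum_{k\ge1}(-c)^{k-1}\BK_1(kr)$ lie alternately above and below $B_c(r)$. With tabulated Bessel functions, four terms give $\Phi(1.9)>0.25$ and three terms give $\Phi(2.3)<0.24$. The unique solution of $\Phi(r)=1/4$ therefore satisfies
\begin{equation}
1.9<r_{1/4}<2.3 .
\label{quarter}
\end{equation}
In the same way, Eq.~(\ref{sig}) at $r=2$ gives
\[
\sigma_*\ge4[\BK_0(2)-4\BK_0(4)+12\BK_0(6)-32\BK_0(8)]>0.31 .
\]

\section{Superfluid density and critical temperature}

Combining Eqs.~(\ref{U}) and (\ref{conv}) gives $n_s/n\simeq8(T/T_F)\,\Phi(L/\xi)$ at any point of the crossover. The first correction at fixed $r=L/\xi$ is determined by $\Phi$ itself:
\begin{gather}
\frac{n_s}{n}=\frac{8T}{T_F}\,\Phi(r)\Big[1+\frac{\pi^2\,\Psi(r)}{6\ln^2(\xi/\xi_0)}+O\Big(\frac1{\ln^{4}(\xi/\xi_0)}\Big)\Big],\nonumber\\
\Psi(r)=\int_r^\infty\Phi(r')\,\frac{dr'}{r'} .
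\label{ns}
\end{gather}
The correction is obtained in Appendix D by first-order perturbation theory, without a rigorous bound on the remainder. Nothing below depends on it.

We now turn to the critical temperatures. Let $\ell=\ln(L/\xi_0)$, and fix a window $\varepsilon\le L/\xi\le1/\varepsilon$ that contains all maximizers of $\sigma$ in its interior. We need Eq.~(\ref{U}) only in a weak form. With $N$ the even integer nearest to $L/a(\TB)$, its error in the window should be $o(1)$ for $K$ and $o(\ell^3)$ for $\partial_TK$.

In the window Eq.~(\ref{xi}) gives
\begin{equation}
t=\frac{b^2}{\ell^2}+\frac{2b^2\ln r}{\ell^3}+O(\ell^{-4}),\quad
\frac{d\ln r}{dt}=\frac{\ell^3}{2b^2}[1+o(1)] .
\label{t}
\end{equation}
By Eq.~(\ref{conv}) we then have, uniformly in the window,
\begin{equation}
-T_F\frac{\partial}{\partial T}\frac{n_s}{n}=\frac{4\ell^3}{b^2}\,[\sigma(r)+o(1)] .
\label{slope}
\end{equation}
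For large $L$ the steepest point is therefore interior, so it is an inflection point. Its value of $r$ approaches the set of maximizers of $\sigma$, and we call $r_*$ the nearest one.

As in Ref.~\cite{Lanaro}, let $T_{c_2}$ be the temperature of this point and $T_{c_1}$ the temperature at which its tangent meets the axis. Since $T_{c_1}-T_{c_2}=n_s/|\partial_Tn_s|$, Eqs.~(\ref{t}) and (\ref{slope}) yield
\begin{align}
\frac{T_{c_2}}{\TB}&=1+\frac{b^2}{\ell^2}+\frac{2b^2}{\ell^3}\ln r_*+o(\ell^{-3}),\label{T2}\\
\frac{T_{c_1}}{\TB}&=1+\frac{b^2}{\ell^2}+\frac{2b^2}{\ell^3}\Big[\ln r_*+\frac{\Phi(r_*)}{\sigma_*}\Big]+o(\ell^{-3}).\label{T1}
\end{align}
The jump is displaced by an amount of order $\ell^{-2}$, but is rounded only over a width of order $\ell^{-3}$. The ratio of the two,
\begin{equation}
\frac{T_{c_1}-T_{c_2}}{T_{c_2}-\TB}=\frac{2\Phi(r_*)}{\sigma_*\,\ell}\,[1+o(1)],
\label{ratio}
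\end{equation}
does not contain $b$ and has the same coefficient from the BCS to the BEC side. For the curve $K_F$ as a function of $t=\lambda^2$, the corresponding statements hold with no assumption, with $b=\pi^2/2$ and $\ell=\ln4N$.

We have not proved that $\sigma$ has a single maximizer, nor evaluated $r_*$. A third criterion avoids this issue. Define $T_{c_3}$ by $n_s/n=2T/T_F$, one quarter of the Nelson-Kosterlitz value. By Eq.~(\ref{slope}) it is unique in the window for large $L$. It obeys Eq.~(\ref{T2}) with $r_*$ replaced by $r_{1/4}$, so by Eq.~(\ref{quarter}) it occurs when $L$ is between $1.9\,\xi$ and $2.3\,\xi$.

The nonuniversal amplitude $b$ can be estimated from the initial condition of Ref.~\cite{Lanaro}, $y_0=\exp(-\pi/2X_0)$. Then $C=0$ at $X_0\simeq0.604$, where $X_0\,dC/dX_0\simeq0.96$. Passing through $X=1$ takes $l\simeq\pi/\sqrt{8C}$, so
\begin{equation}
b^2\simeq\frac{1.28}{1+\kappa},\qquad \kappa=-\frac{d\ln J_0}{d\ln T}\Big|_{\TB},
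\end{equation}
with $J_0(T,\epsilon_B)$ the bare stiffness. On the BCS side $J_0$ vanishes just above $\TB$, so $\kappa$ is large and the relative shift and width are small. This estimate inherits the approximations of Ref.~\cite{Lanaro}, whereas Eqs.~(\ref{ns})--(\ref{ratio}) do not.

\section{Conclusions}

We have replaced the truncated vortex flow by exact equations for the finite-size stiffness, and proved the properties of its profile that are needed to locate the rounded transition. Under the assumption of universality, they give the superfluid density of the Fermi gas across the drop and its finite-size critical temperatures through order $1/\ln^3L$. The function $\Phi$ refers to a long cylinder, and other shapes will have their own profiles. We have not revisited the zero-temperature gap and chemical potential. Since Eq.~(\ref{ns}) involves only the bulk quantities $\xi$ and $\xi_0$, it can be tested directly against quantum Monte Carlo calculations in elongated periodic cells.

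\section*{Appendix A: Transfer matrices}

Let $M$ be diagonal with entries $\nu=-j/2,\dots,j/2$. Let $B$ have as its only nonzero entries
\[
B_{\nu+1,\nu}=\big[\sinh\lambda(\tfrac j2-\nu)\,\sinh\lambda(\tfrac j2+\nu+1)\big]^{1/2}.
\]
On the two states of a vertical arrow define
\[
\mathcal L=\begin{pmatrix}\sin(x-i\lambda M)&-iB^{\top}\\-iB&\sin(x+i\lambda M)\end{pmatrix}.
\]
Set $\mathbb T_j(x)=U\,{\rm tr}(e^{2hM}\mathcal L_N\cdots\mathcal L_1)\,U$, where the trace is over $\nu$ and $U$ is the product of the Pauli matrices $\sigma^z$ on odd sites.

We use the following known result \cite{KR,KNS}. At fixed $h$ these matrices commute for all $j$ and $x$, and their common eigenvalues satisfy
\begin{equation}
\Lambda_j^+\Lambda_j^-=\Lambda_{j-1}\Lambda_{j+1}+\phi_j,\qquad\Lambda_0=\sin^Nx .
\label{fus}
\end{equation}
Here $\Lambda^\pm(x)=\Lambda(x\pm i\lambda/2)$ and, for real $x$, $\phi_j=|\sin(x+i(j+1)\lambda/2)|^{2N}$.

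In the sector with $N/2$ up arrows, $U$ cancels all signs. There $\mathbb T_1(0)$ is the transfer matrix of the F model with the extra weight $e^{hw}$. Its Perron-Frobenius vector $\psi$ is nondegenerate, hence analytic in $(\lambda,h)$ and common to all $\mathbb T_j$. From now on $\Lambda_j$ is the eigenvalue on $\psi$, so that
\[
K_F=N\,\partial_h^2\ln\Lambda_1(0)\big|_{h=0}.
\]
The reversal $\mathcal C$ of all arrows maps $h$ to $-h$. Thus $\Lambda_j$ is even in $h$, and $\mathcal C\psi=\psi$ at $h=0$. For $h=0$ and real $x$ the matrices are Hermitian, so $\Lambda_j$ is real.

\emph{Large $j$.} Fix $N$ and $\lambda_0>0$, and consider $\lambda\ge\lambda_0$ and the strip $|{\rm Im}\,x|\le\lambda/2$. Divide each $\mathcal L$ by $\frac12e^{(j+1)\lambda/2}$, and mark the resulting quantities with a tilde. The diagonal blocks then have entries at most $2e^{-\lambda(j/2-|\nu|)}$ in modulus. The entries of $B$ become
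\[
\big[(1-e^{-2\lambda(j/2-\nu)})(1-e^{-2\lambda(j/2+\nu+1)})\big]^{1/2}.
\]
Since $\nu$ changes by at most one at each site,
\[
\tilde{\mathbb T}_j=\sum_\nu e^{2h\nu}\big[\mathcal C+O(e^{-\lambda_0(j/2-|\nu|)})\big],
\]
where the bracket does not depend on $h$. At $h=0$ this gives
\begin{equation}
\tilde\Lambda_j=j+O(1),\qquad\partial_h^2\tilde\Lambda_j=j^3/3+O(j^2).
\label{large}
\end{equation}
The first estimate is uniform in the strip and in $\lambda\ge\lambda_0$. The second is uniform in the strip and locally uniform in $\lambda$. Both remainders keep their order when differentiated in $\lambda$.

\emph{Absence of zeros.} We claim that at $h=0$ every $\Lambda_j$ with $j\ge1$ is positive on the real axis and has no zeros in the closed strip. By Eq.~(\ref{large}) this holds for all $j\ge j_0$ and $\lambda\ge\lambda_0$, for some $j_0$.

As $\lambda\to\infty$, $\tilde{\mathbb T}_1(0)$ tends to the operator that exchanges the two alternating arrow configurations and annihilates the others. So $\psi$ tends to their symmetric combination. The matrix $\tilde{\mathbb T}_j(x)$ is bounded in the strip. Its elements between these two states tend to $j$ off the diagonal and to zero on it. Hence $\tilde\Lambda_j\to j$ uniformly in the strip, and the claim holds for all $j$ when $\lambda$ is large.

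Suppose the claim fails for some $\lambda\ge\lambda_0$, and let $\lambda_1$ be the largest such value. At $\lambda_1$ all $\Lambda_j$ are nonnegative on the real axis, by continuity. Equation~(\ref{fus}) then gives $|\Lambda_j^\pm|^2\ge\phi_j>0$, so there are no zeros on the edges of the strip. By the argument principle, the number of zeros in a period of the strip equals that for slightly larger $\lambda$, which is zero. This is a contradiction. Since $\lambda_0$ is arbitrary, the claim holds for all $\lambda>0$. For each $j$, the absence of zeros persists for small $h$.

\emph{Integral equations.} Let $u=\pi x/\lambda-P/2$, so that the strip is $|{\rm Im}\,u|\le\pi/2$. Any periodic function $H$ analytic there obeys $H=s*(H^++H^-)$, as its Fourier series shows. Define
\[
Y_j=\frac{\Lambda_j\Lambda_{j+2}}{\phi_{j+1}},\qquad
e^{g_j}=1+Y_j=\frac{\Lambda_{j+1}^+\Lambda_{j+1}^-}{\phi_{j+1}} .
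\]
Since $\phi_j^+\phi_j^-=\phi_{j-1}\phi_{j+1}$ and $\Lambda_0^+\Lambda_0^-=\phi_0$, we have $Y_j^+Y_j^-=e^{g_{j-1}+g_{j+1}}$ with $g_{-1}=0$.

No $Y_j$ has poles in the strip, and the only zeros are those of $\Lambda_0$ in $Y_0$. They are removed on dividing by
\[
D=\prod_k\tanh^N\frac{u-(k+\frac12)P}{2}=e^{-d},
\]
which satisfies $D^+D^-=1$. Applying the identity for $H$ to $\ln(Y_0/D)$ and to $\ln Y_j$, $j\ge1$, gives Eq.~(\ref{g}).

Two derivatives at $h=0$ give Eq.~(\ref{z}) for $\zeta_j=\partial_h^2g_j$, because the first derivatives vanish. Equation~(\ref{large}) gives
\begin{equation}
g_j=2\ln j+O(1/j),\qquad\zeta_j=\tfrac23j^2+O(j).
\label{growth}
\end{equation}
Finally $\ln\Lambda_1=s*(g_0+\ln\phi_1)$. Differentiating twice in $h$ at $u=-P/2$ and folding the integral onto one period proves Eq.~(\ref{KF}).

For $|u|<P/2$, summing geometric series in Eq.~(\ref{d}) gives
\[
d=2N\sum_{k=1,3,\dots}\frac{\cosh ku}{k\sinh(kP/2)}\ge r\cosh u .
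\]
Moreover $\varpi\le d$, because $\ln\coth(z/2)={\rm artanh}(\sech z)$.

\section*{Appendix B: Maximum principle}

Existence and uniqueness for finite systems of the type (\ref{g}) are treated in Ref.~\cite{HR}. For our infinite system we use the following principle.

\emph{Let each $x_j$ be bounded above, and let $x_j\le c_j(Sx)_j$ with $0\le c_j(u)\le1$. Put $a_j=\max(0,\sup_ux_j)$. If $a_j=o(j)$, then $x\le0$. If $c_j\le1-(j+2)^{-2}$, it suffices that $a_j=o(j^2)$.}

Indeed, $a_j$ is convex and $a_{-1}=0$. So $a_j/(j+1)$ is nondecreasing, and it must vanish. For the second part, apply the first to $x-\epsilon\zeta^{(1)}$ and let $\epsilon\to0$. This is allowed because $\zeta^{(1)}\ge c\,S\zeta^{(1)}$.

\emph{Comparison.} The function $\ln(1+e^y)$ has slope between 0 and 1. Applied to the difference of two solutions of Eq.~(\ref{g}), the first part shows that $g$ is unique and decreases with $d$. Hence $g^{(0)}\le g\le g^{(q)}$ if $e^{-d}\le q$. In particular,
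\[
f_j\le1-(j+2)^{-2},\qquad f_0\le3e^{-d}.
\]
The second part then gives, in turn, positivity, uniqueness and monotonicity in $d$ for $\zeta$.

The iterations started from the two constant solutions are monotone and stay between them. Their limits solve the equations, which proves existence and convergence. Equation~(\ref{bound}) follows from $\zeta_0=f_0\,s*\zeta_1$ together with
\[
2\le e^{s*g_1}\le2+q,\qquad1\le s*\zeta_1\le\frac{2(1+q)^2}{2+q}.
\]

\emph{Stability.} Suppose that a sequence of functions $e^{-d}$ converges pointwise. By Fatou's lemma, the upper and lower limits of $g$ are a subsolution and a supersolution of the limit equation. By the maximum principle they coincide. So $g$ converges pointwise, and by the same argument so does $\zeta$. The argument also covers linear systems $x=fSx+\beta$ whose coefficients and sources converge pointwise, provided $|x_j|\le{\rm const}\,(j+2)^{3/2}$ along the sequence.

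\emph{Sources.} Let $\alpha=-1/2$ or $3/2$, and let $x_j=o(j^2)$. Then
\begin{equation}
\begin{split}
&|x_j|\le f_j(S|x|)_j+A(j+2)^{\alpha-2}\\
&\qquad\Longrightarrow\quad|x_j|\le2A(j+2)^\alpha .
\end{split}
\label{src}
\end{equation}
To see this, put $\epsilon=1/(j+2)$. Convexity in $\alpha$, between the neighboring integers, gives
\[
(1-\epsilon^2)\,\frac{(1-\epsilon)^\alpha+(1+\epsilon)^\alpha}{2}\le1-\frac{\epsilon^2}{2}.
\]
So $2A(j+2)^\alpha$ is a supersolution, and the maximum principle applies.

\emph{Smoothing.} Let $R=(us)'$. In the supremum norm, suppose that $x_j=O(j^\alpha)$ and $x_j-(Sx)_j=O(j^{\alpha-2})$ for some real $\alpha$. We claim that $R*x_j=O(j^{\alpha-2}\ln j)$.

Let $p_k$ be the $k$-fold convolution power of $2s$. Let $j_k$ be a simple random walk started at $j$, and $\tau$ the first time that $|j_k-j|\ge j/2$. Iterating the definition of $S$ gives
\[
x_j=\mathbb E\Big[p_\tau*x_{j_\tau}+\sum_{k<\tau}p_k*(x-Sx)_{j_k}\Big].
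\]
Now $2(k+1)R*p_k=(up_{k+1})'$. This has $L^1$ norm at most 2, because $p_{k+1}$ is an even unimodal probability density. Hence $\|R*p_k\|_1\le1/(k+1)$.

Doob's inequality gives ${\rm Prob}(\tau\le k)\le48k^2/j^4$, so $\mathbb E\,\tau^{-1}=O(j^{-2})$. Also $\mathbb E\ln\tau\le\ln\mathbb E\tau=O(\ln j)$. The claim follows.

We apply it to $g-g^{(0)}$ with $\alpha=-1$ and to $\zeta-\zeta^{(0)}$ with $\alpha=1$. The hypotheses follow from the comparison bounds and, for $j\ge1$, from
\[
g_j-(Sg)_j=-\ln f_j,\qquad\zeta_j-(S\zeta)_j=-\frac{\zeta_j}{e^{g_j}-1}.
\]
Since $R$ annihilates constants, we obtain, uniformly in $d$,
\begin{equation}
R*g_j=O(j^{-3}\ln j),\qquad R*\zeta_j=O(j^{-1}\ln j).
\label{R}
\end{equation}

\section*{Appendix C: Scaling limit}

\emph{Convergence.} Let $N\to\infty$ with $r$ tending to a positive limit. Then $P\to\infty$, and both $d$ and $\varpi$ tend pointwise to $r\cosh u$. By stability, $\zeta_0$ converges pointwise. On $|u|\le P/2$ we have $\varpi\zeta_0=O(de^{-d})$ and $d\ge r\cosh u$. Dominated convergence proves the first limit in Eq.~(\ref{conv}). Equation~(\ref{B}) follows from Eq.~(\ref{bound}).

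For the slope, let a dot denote $2\partial_P$ at fixed $N$ and $u/P$. On $K_F$ it acts as $-\coth(P/2)\,r\partial_r$. We have
\[
\dot d=-\frac{2N}{P}\sum_k\frac{z_k}{\sinh z_k},\quad
\dot\varpi=-\frac{2N}{P}\sum_k\frac{z_k\tanh z_k}{\cosh z_k}.
\]
Both tend pointwise to $-r\cosh u$. Both are $O(d)$ for $P\ge1$, because $z/\sinh z\le(1+z)\sech z$ and the smallest $z_k$ is at most $P/2$.

At fixed $u/P$, changing $P$ dilates the kernel $s$, which produces $R$. Hence
\begin{align*}
\dot g_j&=f_j\Big[(S\dot g)_j-\delta_{j0}\dot d+\frac2PR*(g_{j-1}+g_{j+1})\Big],\\
\dot\zeta_j&=f_j\Big[(S\dot\zeta)_j+\frac2PR*(\zeta_{j-1}+\zeta_{j+1})\Big]+e^{-g_j}\dot g_j(S\zeta)_j .
\end{align*}
At fixed $N$ and $\lambda$, the derivative of Eq.~(\ref{growth}) shows that $\dot g_j$ and $\dot\zeta_j$ are $o(j^2)$. The quantities $f_0\dot d$ and $e^{-g_j}(S\zeta)_j$ are uniformly bounded. Equations~(\ref{src}) and (\ref{R}) therefore give, uniformly in $N$ and $P\ge1$,
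\[
\dot g_j=O\big((j+2)^{-1/2}\big),\qquad\dot\zeta_j=O\big((j+2)^{3/2}\big).
\]
The equations with $j=0$ then give $\dot\zeta_0=O((1+d)e^{-d})$.

By stability, $\dot g$ and $\dot\zeta$ converge to the solutions of
\begin{equation}
\dot g=f(S\dot g+\delta_{j0}d),\qquad\dot\zeta=fS\dot\zeta+e^{-g}\dot g\,S\zeta ,
\label{dot}
\end{equation}
with $d=r\cosh u$. Differentiating Eq.~(\ref{KF}) and using dominated convergence,
\begin{equation}
\frac\pi2\dot K_F\to-\Phi+\frac r4\int\cosh u\;\dot\zeta_0\,du .
\label{lim}
\end{equation}
These limits hold along every sequence in which $r$ converges. They are therefore locally uniform and continuous in $r$. It follows that $\Phi$ is continuously differentiable and that the right side of Eq.~(\ref{lim}) equals $\sigma$. This proves (i). The bounds on $\zeta_0$ and $\dot\zeta_0$ show that $\Phi$ and $\sigma$ vanish as $r\to\infty$.

\emph{Monotonicity.} We use the shift $v=u+\ln(r/2)$, familiar from the ultraviolet analysis of Ref.~\cite{Zam}. The solutions are even in $u$ by uniqueness, so
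\[
\Phi=\frac12\int e^v\zeta_0\,dv,\qquad d=e^v+\frac{r^2}{4}e^{-v}.
\]
At fixed $v$, $d$ increases with $r$. Hence $g_1$ and $\zeta_1$ do not increase. In $\zeta_0=f_0\,s*\zeta_1$ we keep only the explicit variation of $d$, and use $s*\zeta_1\ge1$. Fatou's lemma applied to the difference quotients gives
\[
\sigma\ge\frac{r^2}{4}\int f_0(1-f_0)\,du>0 .
\]
Here $f_0(1-f_0)=Y_0/(1+Y_0)^2$, which increases with $Y_0$ for $Y_0\le1$. For $r\ge1$ we have $2e^{-d}\le Y_0\le q(2+q)<1$, and Eq.~(\ref{sig}) follows.

\emph{The limit $r\to0$.} By stability, at fixed $v$ all functions converge to those with $d=e^v$, which we use from now on. Let $\chi_j=-\partial_vg_j$, which is nonnegative by comparison with translates, and let $\eta=\zeta-\zeta^{(0)}\ge0$.

Placing the derivative on $s$ shows that $\chi_j=O(1)$ and $\partial_v\zeta_j=O(j)$. The pair $(\chi,-\partial_v\zeta)$ solves Eq.~(\ref{dot}), so by uniqueness it equals $(\dot g,\dot\zeta)$. Equation~(\ref{lim}) then gives
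\[
\sigma(0^+)=-\frac12\int e^v(\zeta_0+\partial_v\zeta_0)\,dv=0 .
\]

It remains to compute $\Phi(0^+)$. By stability, $g_j$ tends to $g^{(1)}_j$ as $v\to-\infty$ and to $g_j^{(0)}$ as $v\to+\infty$. Hence
\[
I_j=\int\chi_j\,dv=2\ln\frac{j+2}{j+1}.
\]
The functions $\chi$ and $\eta$ obey
\[
\chi=f(S\chi+\delta_{j0}e^v),\qquad\eta=f(S\eta+\rho),
\]
where $\rho=S\zeta^{(0)}-\zeta^{(0)}/f\ge0$.

Each of them dominates the Neumann series of its equation, and equals it by uniqueness. The operators $(fS)^kf$ are symmetric and all terms are nonnegative. Since $\eta_0=\zeta_0$, we obtain
\[
\int e^v\zeta_0\,dv=\sum_{j\ge0}\int\chi_j\rho_j\,dv .
\]
For $j\ge1$ we have $\int\chi_j/f_j\,dv=(I_{j-1}+I_{j+1})/2$. The sum therefore telescopes to
\[
\lim_{j\to\infty}\tfrac12\big(I_j\zeta^{(0)}_{j+1}-I_{j+1}\zeta_j^{(0)}\big)=2,
\]
where we used $\zeta_j^{(0)}=\frac23j(j+2)$. Thus $\Phi(0^+)=1$, which completes the proof of (ii) and (iii).

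\section*{Appendix D: Logarithmic correction}

Here we start from the known nonlinear integral equation for the Bethe counting function $Z$ \cite{dVW,DdV,DGKS}, with twist $\theta=-ih$. Up to inverse powers of $N$ it reads
\[
Z(u)=r\sinh u+\theta+\int_\Gamma G_P(u-u')\,\Sigma(u')\,du' .
\]
The contour $\Gamma$ consists of two lines, just above and just below the real axis, on which $\Sigma=\mp i\ln(1+e^{\pm iZ})$. The kernel is $G_P(u)=\sum_kG(u+kP)$, where $G$ has Fourier transform $1/(1+e^{\pi|k|})$. The stiffness is
\[
\frac\pi2K_F=-\frac r4\,\partial_\theta^2\mathcal E\big|_{\theta=0},\qquad
\mathcal E=\int_\Gamma\sinh u\;\Sigma\,du .
\]

Since $G(u)=1/4u^2+O(u^{-4})$ at large $u$, we have $G_P=G+\pi^2/12P^2+O(P^{-4})$. A constant added to the kernel only shifts the twist:
\[
\theta\to\theta+\frac{\pi^2}{12P^2}\,\mathcal A,\qquad\mathcal A=\int_\Gamma\Sigma\,du .
\]
Because $\mathcal A$ is odd in $\theta$, the stiffness is multiplied by $1+(\pi^2/6P^2)\,\partial_\theta\mathcal A|_{\theta=0}$ to first order.

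Since $\Sigma$ is a local function of $Z$, we have $\int_\Gamma\partial_\theta\Sigma\,\partial_rZ=\int_\Gamma\partial_r\Sigma\,\partial_\theta Z$. When the integral equation is inserted, the terms with the even kernel $G$ cancel. This leaves $\partial_\theta\mathcal E=\partial_r\mathcal A$.

Therefore $\Phi=-(r/4)\,\partial_r\partial_\theta\mathcal A|_{\theta=0}$. As $\mathcal A$ vanishes at large $r$, we find $\partial_\theta\mathcal A|_{\theta=0}=4\Psi$. The factor is $1+2\pi^2\Psi/3P^2$, which with $P\simeq2\ln(\xi/\xi_0)$ is Eq.~(\ref{ns}).

We can check this where the Kosterlitz flow is controlled, namely for $1\ll\ln(1/r)\ll P$. There it gives $\pi K-2=-\omega\cot[\omega\ln(1/r)]$ with $\omega=2\pi/P$. The term of order $\omega^2$ in $\pi K/2$ is $(2\pi^2/3P^2)\ln(1/r)$. This agrees with our result, since $\Phi\simeq1$ and $\Psi\simeq\ln(1/r)$ in that range.

\end{document}
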